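# Stable moving Néel walls up to the breakdown field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Capella–Melcher–Otto model of a thin ferromagnetic film, moving Néel walls were known to exist and to be stable only as slow perturbations of the static wall. We prove existence and nonlinear exponential stability in a range of applied fields $H$ that is independent of the damping $\nu$. For small $\nu$ we prove them for all $|H|\le 1-e^{-c_0\log^2\nu}$, where $1$ is the anisotropy field. This range is optimal up to the constant in the exponent: there is no subsonic wall for $|H|\ge 1-e^{-C_0\log^2\nu}$.

## 1. Introduction

Let $\Lambda=(-\partial_x^2)^{1/2}$. In the thin-film model of [1], the in-plane magnetization angle satisfies
$$
\theta_{tt}+\nu\theta_t-q\theta_{xx}=\sin\theta\,(1+\Lambda)\cos\theta+H\cos\theta,\qquad \theta(\pm\infty,t)=\pm\tfrac\pi2. \tag{1.1}
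$$
Here $\nu>0$ is the damping and $q\in(0,1]$ is the exchange coefficient. The papers [2, 3, 4] take $q=1$.

A *wall* is a solution $\psi(x-ct)$ with $|\psi|\le\pi/2$ and $\psi-\frac\pi2\tanh\in H^2(\mathbb R)$. It is *subsonic* if $c^2\le q$.

A wall is *stable* if there are $C,\omega>0$ with the following property. Whenever $d=\|\theta(0)-\psi\|_{H^1}+\|\theta_t(0)+c\psi'\|_{L^2}$ is sufficiently small, the solution of (1.1) is global, and for some $|x_*|\le Cd$,
$$
\|\theta(t)-\psi(\cdot-ct-x_*)\|_{H^1}+\|\theta_t(t)+c\psi'(\cdot-ct-x_*)\|_{L^2}\le Cd\,e^{-\omega t}\qquad(t\ge0).
$$

### Previous results

Capella, Melcher and Otto [1] constructed travelling waves for small $H$ by applying the implicit function theorem at the static wall. Capella, Melcher, Morales and Plaza proved nonlinear stability of the static wall [2], and then of these travelling waves [3, Theorem 2.9].

In [3], $\nu$ is fixed and $|H|$ lies below a $\nu$-dependent threshold that makes the speed $c=O(|H|/\nu)$ small. Global existence of the perturbed solution is a hypothesis there. Section 8 of [3] poses the open problem of whether existence or stability is lost at some threshold field. The recent paper [4] treats weak time-periodic fields and proves linear stability. I know of no result on moving walls for (1.1) outside the perturbative regime.

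### New results

**Theorem 1.1.** There are absolute constants $H_0,\varepsilon_0,c_0,C_0>0$ such that the following hold. Let $\nu>0$, $0<q\le1$ and $\varepsilon=\min\{\nu,q\}$.

- **(a)** If $|H|\le H_0$, there is a stable wall with $c^2<q$.
- **(b)** If $\varepsilon\le\varepsilon_0$ and $|H|\le1-e^{-c_0\log^2\varepsilon}$, there is a stable wall with $c^2<q$. For $|H|\ge H_0$ it satisfies $q-c^2\le\varepsilon^{1/3}$.
- **(c)** If $\varepsilon\le\varepsilon_0$, $\nu\le1$ and $|H|\ge1-e^{-C_0\log^2\varepsilon}$, there is no subsonic wall.
- **(d)** If $|H|>1$, there is no wall of any speed.

Consider the setting $q=1$ of [3]. Let $H_s(\nu)$ be the supremum of those $h$ such that a stable subsonic wall exists for every $|H|\le h$. Let $H_e(\nu)$ be the supremum of the fields that admit any subsonic wall. Then $H_0\le H_s\le H_e\le1$ for every $\nu$, and for small $\nu$,
$$
e^{-C_0\log^2\nu}\ \le\ 1-H_e(\nu)\ \le\ 1-H_s(\nu)\ \le\ e^{-c_0\log^2\nu}.
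$$

So every field $|H|<1$ drives a stable wall once the damping is small, and these walls reach speeds arbitrarily close to the wave speed. The threshold asked for in [3] exists, and for subsonic walls at small damping it lies strictly below the anisotropy field. The breakdown is a nonlocal effect: if $\Lambda$ is deleted from (1.1), a wall with $\sin\psi=\tanh(x/\sqrt{q-c^2})$ exists for every $H$.

The constants are not computed, and uniqueness is not claimed. When $\varepsilon$ is not small, the threshold is located only in $[H_0,1]$.

### Method

We do not perturb from the static wall. Section 2 builds a supersolution that combines the logarithmic tail of Néel walls [5] with an almost critical tail $|x|^{-1/2+\eta}$. Section 3 pins the wall at the origin and selects its speed by a fixed point argument, in the spirit of [6].

Section 4 proves coercivity of the symmetric part of the linearization, extending the static Hessian estimate of [1]. Section 5 shows that this coercivity implies nonlinear stability for all $\nu>0$ and $c^2<q$.

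Section 6 proves nonexistence. It uses the Córdoba–Córdoba inequality [7] and adapts the critical test function method of Ikeda and Sobajima [8]. Part (d) is analogous to the absence of fronts in the fractional KPP equation [9].

### Notation

The symmetry $\theta(x,t)\mapsto-\theta(-x,t)$ lets us assume $H\ge0$. In Sections 2–5 we replace $1+\Lambda$ in (1.1) by $k+\Lambda$, with $k\ge1$. Put
$$
a=q-c^2,\quad b=-\nu c,\quad \kappa=1-H,\quad m=\cos\psi,\quad s=\sin\psi,\quad\sigma=|s|,\quad p=\psi'.
$$
The profile equation is
$$
-a\psi''+b\psi'=s(k+\Lambda)m+Hm. \tag{1.2}
$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. Multiplying (1.2) by $p$ and using $\langle m',(k+\Lambda)m\rangle=0$ gives
$$
b\|p\|^2=2H. \tag{1.3}
$$
If $a>0$, bootstrapping in (1.2) gives $p\in H^j$ for all $j$.

The symbols $\lesssim$ and $\asymp$ involve absolute constants, and $\langle x\rangle=1+|x|$. We fix a smooth even cutoff $\chi$, nonincreasing in $|x|$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Recall that
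$$
\Lambda f(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{(x-y)^2}\,dy,\qquad [f]^2:=\langle\Lambda f,f\rangle=\frac1{2\pi}\iint\frac{(f(x)-f(y))^2}{(x-y)^2}.
$$
Equivalently, $\Lambda f$ is minus the vertical derivative of the Poisson extension of $f$. For bounded Lipschitz $f$, unit intervals $I$, and $\zeta\in C_c^\infty$, we have $\|\Lambda f\|_{L^2(I)}\lesssim\|f\|_{W^{1,\infty}}$ and
$$
\int\zeta^2f\Lambda f=[\zeta f]^2-\frac1{2\pi}\iint f(x)f(y)\frac{(\zeta(x)-\zeta(y))^2}{(x-y)^2}. \tag{1.4}
$$

## 2. A supersolution

If $\psi=\operatorname{sgn}(x)(\frac\pi2-\phi)$, then for $x\neq0$ equation (1.2) reads $\mathcal N[\phi]=0$, where
$$
\mathcal N[\phi]=-a\phi''+b\phi'+\cos\phi\,(k+\Lambda)\sin\phi+H\operatorname{sgn}(x)\sin\phi.
$$
Set
$$
\ell=\log(1/a),\qquad\delta=a\ell^2,\qquad\eta=K_1/\ell^2,\qquad\alpha=\tfrac12-\eta.
$$
The absolute constant $K_1\ge1$ is chosen below. After that, $a_0$ is chosen small, in particular so that $\sqrt\delta\le\eta\le1/10$ for $a\le a_0$. We call $(a,b,k,H)$ *admissible* if
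$$
0<a\le a_0,\qquad0\le b\le a\ell^4,\qquad1\le k\le1/a,\qquad e^{-1/\eta}\le\kappa\le1.
$$

**Lemma 2.1.** For suitable $K_1$ and $a_0$ there are functions $\Phi=\Phi_a:\mathbb R\to(0,\pi/2]$ with the following properties. They are continuous in $(a,x)$ and smooth for $x\ne0$, with $\Phi(0)=\pi/2$ and $|\Phi'|\le1/a$. For all admissible parameters, $\mathcal N[\Phi]\ge0$ on $\mathbb R\setminus\{0\}$. Moreover, $M=\sin\Phi$ and $S=\cos\Phi$ satisfy
$$
S^2\gtrsim\ell^{-1}\min\{1,x^2/\delta^2\}\ \text{ on }\mathbb R,\qquad M\lesssim\ell^{-1}\log(2/|x|)\ \text{ for }|x|\le1, \tag{2.1}
$$
$$
M\lesssim\ell^{-1}|x|^{-\alpha},\qquad M^2\lesssim\ell^{-2}(\kappa+|x|^{-1}),\qquad S\ge\tfrac12\qquad\text{for }|x|\ge1. \tag{2.2}
$$

*Proof.* The implicit constants in this proof do not depend on $K_1$.

**Step 1: construction.** Let $P=\delta/(x^2+\delta^2)$ and
$$
g(x)=g_0-\operatorname{Re}\big[\log(\delta-ix)+(\delta-ix)^{1/2}\big],\qquad G=\chi g.
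$$
The constant $g_0=O(1)$ is chosen so that $\int G=0$. Harmonic extension gives $\Lambda g=P+\frac12\operatorname{Re}(\delta-ix)^{-1/2}$. The function $(1-\chi)g$ is smooth and $O(|x|^{1/2})$, uniformly in $\delta$. Also, $G$ has mean zero and is bounded in $L^1$. Therefore
$$
\Lambda G=P+\tfrac12\operatorname{Re}(\delta-ix)^{-1/2}+O(1)\quad(|x|\le3),\qquad \Lambda G=O(|x|^{-3})\quad(|x|\ge3). \tag{2.3}
$$
Note that $\operatorname{Re}(\delta-ix)^{-1/2}\asymp(\delta+|x|)^{-1/2}$.

Write $x+2i=re^{i\vartheta}$ with $0<\vartheta<\pi$, and let
$$
U=-\operatorname{Im}(x+2i)^{-\alpha}=r^{-\alpha}\sin\alpha\vartheta.
$$
Then
$$
\Lambda U=-\alpha r^{-1-\alpha}\cos((1+\alpha)\vartheta)=\alpha r^{-1-\alpha}\sin\big(\pi\eta+(1+\alpha)(\pi-\vartheta)\big).
$$
For $x\le0$ the last angle lies in $[\pi\eta+2/r,\,4\pi/5]$. For all $x$ we have $\sin\alpha\vartheta\ge\alpha\sin\vartheta=2\alpha/r$. Hence
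$$
\Lambda U\gtrsim(\eta+r^{-1})r^{-1-\alpha}\quad(x\le0),\qquad(1+\Lambda)U\ge\alpha r^{-1-\alpha}\quad(x\in\mathbb R). \tag{2.4}
$$

With $y=x/\delta$, define
$$
E(x)=\chi(y)\big(\tau|y|^3+KU'(0)x\big),\qquad W=G+KU-E.
$$
By scaling, $|\Lambda E|\lesssim(\tau+K\delta)P$. Fix $\tau\in(0,1)$ so small that $|\Lambda E|\le P/2$ whenever $K\delta\le\tau$. In that case $G-E\ge-C\mathbf 1_{[-2,2]}$. By (2.3) and (2.4), we can fix an absolute $K$ so large that, for small $a$,
$$
W>0,\qquad \Lambda W\gtrsim D\ \text{ for }x<0,\qquad(1+\Lambda)W\gtrsim D\ \text{ for }x>0, \tag{2.5}
$$
where
$$
D=P+(\delta+|x|)^{-1/2}\quad(|x|\le1),\qquad D=\eta|x|^{-1-\alpha}\quad(|x|>1).
$$
Put $W_0=W(0)\asymp\ell$ and $M=W/W_0$.

**Step 2: pointwise bounds.** The upper bounds on $M$ follow from the definition. For the second bound in (2.2), note that $|x|^{-2\alpha}\le e^2/|x|$ if $1\le|x|\le e^{1/\eta}$, and $|x|^{-2\alpha}\le e^2\kappa$ for larger $|x|$.

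For $|x|\le1$,
$$
W_0-W=\tfrac12\log(1+y^2)+\tau\chi(y)|y|^3+e_\delta(y),
$$
where
$$
e_\delta(y)=\sqrt\delta\,\big(\operatorname{Re}(1-iy)^{1/2}-1\big)-K\big(U(\delta y)-U(0)-\chi(y)U'(0)\delta y\big).
$$
On $|y|\le1$, the function $e_\delta/y^2$ is smooth with $C^3$ norm $O(\sqrt\delta)$. On $\delta\le|x|\le1$ we have $|e_\delta|\lesssim|x|^{1/2}$. This is uniformly $o(\log(1+y^2))$, as one sees by treating $|x|\le\sqrt\delta$ and $|x|\ge\sqrt\delta$ separately.

Thus $M<1$ for $x\ne0$, and we may set $\Phi=\arcsin M$. Since $S^2\ge1-M$, the bounds (2.1) and (2.2) follow.

Next, $\arccos(1-t)/\sqrt{2t}$ is analytic near $0$ and equals $1$ at $0$. So for $|y|\le1$ we have $\frac\pi2-\Phi=W_0^{-1/2}Z(y)$, where $Z$ is bounded in $C^3$ on each side of $0$ and $Z''(0\pm)=2\tau+O(\sqrt\delta)$. Consequently
$$
|\Phi'|\lesssim\delta^{-1},\qquad-\Phi''\ge W_0^{-1/2}\delta^{-2}(\tau-C|y|)\qquad(0<|x|\le\delta). \tag{2.6}
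$$

For $|x|\ge\delta$ we have
$$
|W'|\lesssim\min\{|x|^{-1},\delta^{-1/2}D\},\qquad |W''|\lesssim x^{-2}\lesssim D/\delta,\qquad \ell S^2\gtrsim1.
$$
Since $\Phi'=M'/S$ and $\Phi''=M''/S+MM'^2/S^3$, it follows that
$$
|\Phi'|\lesssim S|W'|\lesssim\delta^{-1/2}SD,\qquad|\Phi''|\lesssim Sx^{-2}\lesssim\delta^{-1}SD\qquad(|x|\ge\delta). \tag{2.7}
$$
In particular $|\Phi'|\le C/\delta\le1/a$ on $\mathbb R\setminus\{0\}$.

**Step 3: the inequality.** Since $kS-H\ge\kappa-M^2$, (2.5) gives
$$
\mathcal N[\Phi]\ge-a\Phi''-b|\Phi'|+\frac{SD}{C\ell}-M(M^2-\kappa)_+.
$$

First let $0<|x|\le\delta$. Here $SD/\ell\gtrsim|y|\ell^{-3/2}\delta^{-1}$. This absorbs the negative term that (2.6) contributes to $-a\Phi''$, which is $O(|y|\ell^{-5/2}\delta^{-1})$. The positive term from (2.6) is $\asymp a^{-1}\ell^{-9/2}$, and it absorbs $b|\Phi'|+1\lesssim\ell^2$.

Now let $|x|\ge\delta$. By (2.7),
$$
a|\Phi''|+b|\Phi'|\lesssim(\ell^{-2}+b\delta^{-1/2})SD=o(SD/\ell).
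$$
If $\delta\le|x|\le1$, then $M^3\lesssim S\ell^{-5/2}\log^3(2/|x|)=o(SD/\ell)$. If $|x|>1$, then (2.2) gives, for small $a$,
$$
M(M^2-\kappa)_+\lesssim\ell^{-3}|x|^{-1-\alpha}\lesssim K_1^{-1}SD/\ell.
$$
Choose $K_1$ large and then $a_0$ small. ∎

## 3. Existence

We first study solutions pinned at the origin, which may have a corner there.

**Lemma 3.1.** Let the parameters be admissible. Suppose that $\phi$ is $H^2_{\rm loc}$ on both closed half-lines and solves $\mathcal N[\phi]=0$ for $x\ne0$. Suppose also that $\phi(0)=\pi/2$, $0\le\phi\le\Phi$ and $|\phi'|\lesssim1/a$. Then $\phi\in H^2(\mathbb R_\pm)$ and
$$
(a\ell^3)^{-1}\lesssim\|\phi'\|^2\lesssim a^{-2}.
$$
Moreover, $\phi'(0-)+\phi'(0+)$ has the same sign as $b\|\phi'\|^2-2H$.

*Proof.* Let $\psi=\operatorname{sgn}(x)(\frac\pi2-\phi)$, so that $m=\sin\phi\le M$ and $\sigma=\cos\phi\ge S$. For $n\ge2$ put $\zeta=\chi(\cdot/n)-\chi$. Testing the equation with $\zeta^2\tan\phi$ gives
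$$
a\int\frac{\zeta^2\phi'^2}{\sigma^2}+\int\zeta^2m^2\Big(k+\frac{H\operatorname{sgn}x}{\sigma}\Big)+\int\zeta^2m\Lambda m=\int\big(a(\zeta^2)'+b\zeta^2\big)(\log\sigma)'.
$$
On the support of $\zeta$ we have $\sigma\ge1/2$. So the right side is $O(1)$ after an integration by parts, and the bracket on the left is at least $\kappa-2m^2$. By (2.2), $\int m^4\lesssim1$. By (1.4), the nonlocal term is at least $-[\zeta]^2$, which is bounded by scale invariance.

Letting $n\to\infty$ gives $\int_{|x|\ge2}(a\phi'^2+\kappa m^2)\lesssim1$. Thus $\phi\in H^1$ and $\|\phi'\|^2\lesssim a^{-2}$. The equation then gives $\phi\in H^2(\mathbb R_\pm)$.

By (2.1), $\|\phi'\|^2\ge\psi(\delta)^2/\delta\gtrsim(\ell\delta)^{-1}$. Also by (2.1), both $p(0-)=\phi'(0-)$ and $p(0+)=-\phi'(0+)$ are positive. Multiplying (1.2) by $p$ and integrating over both half-lines gives
$$
b\|p\|^2-2H=\tfrac a2\big(p(0-)^2-p(0+)^2\big),
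$$
which proves the last claim. ∎

**Proposition 3.2.** There is an absolute $C_1\ge1$ with the following property. Suppose that $0<a_2\le\min\{q,a_0\}$ and
$$
1\le k\le1/a_2,\qquad0\le H\le1-e^{-(\log a_2)^2/K_1},\qquad C_1\nu\sqrt{q-a_2}\le Ha_2^2.
$$
Then there is a wall with admissible parameters and $a\le a_2$, such that
$$
\operatorname{sgn}\psi=\operatorname{sgn}x,\qquad m\le M,\qquad|p|\lesssim1/a,\qquad p(0)>0. \tag{3.1}
$$

*Proof.* Let $b(a)=\nu\sqrt{q-a}$. We have $b(0)>0$ and $b(a_2)\le a_2^2$. So there is a largest $a_1\in(0,a_2)$ with $b(a_1)=a_1\log^4(1/a_1)$. For $a\in[a_1,a_2]$ the parameters $(a,b(a),k,H)$ are admissible.

We work in the variable $y=x/a$, in which $\Phi_a$ is $1$-Lipschitz. In this variable $a\mathcal N[\phi]=-\phi''+\mathcal B_a[\phi]$, where
$$
\mathcal B_a[\phi]=b(a)\phi'+\cos\phi\,\Lambda\sin\phi+a(k\cos\phi+H\operatorname{sgn}y)\sin\phi.
$$
For $K_2\ge1$, let $\mathcal K$ be the set of $K_2$-Lipschitz functions $f:\mathbb R\to[0,\pi/2]$ with $f(0)=\pi/2$. It is convex, and compact under locally uniform convergence.

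Given $(f,a)\in\mathcal K\times[a_1,a_2]$, put $\phi=\min\{f,\Phi_a\}$. Let $z$ be the bounded solution of
$$
-z''+\mu^2z=\mu^2\phi-\mathcal B_a[\phi]\quad(y\ne0),\qquad z(0)=\pi/2,
$$
where $\mu\ge1$. On unit intervals, $\|\mathcal B_a[\phi]\|_{L^2}\lesssim K_2$. The $y$-derivative of the half-line Green function is bounded by $e^{-\mu|y-y'|}$. Hence $|z'|\lesssim\mu+\mu^{-1/2}K_2$. Fix first $\mu$ and then $K_2$ as large absolute constants, so that $|z'|\le K_2$.

Write $\Pi_I$ for projection onto an interval $I$, and put $J=z'(0-)+z'(0+)$. Then
$$
(f,a)\longmapsto\big(\Pi_{[0,\pi/2]}z,\ \Pi_{[a_1,a_2]}(a+J)\big)
$$
maps $\mathcal K\times[a_1,a_2]$ into itself.

This map is continuous. Along a convergent sequence, $\phi'$ and $\Lambda\sin\phi$ converge as distributions and are bounded in $L^2$ on unit intervals. So $\mathcal B_a[\phi]$ converges weakly in $L^2_{\rm loc}$, with uniform bounds on unit intervals. The Green representation then gives convergence of $z$ and of $z'(0\pm)$. By the Schauder–Tychonoff theorem there is a fixed point.

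We claim that $0\le z\le\Phi_a$ at a fixed point.

- On the open set $\{z>\Phi_a\}$ we have $\phi=\Phi_a$. Since $\sin\phi\le M$ everywhere, $\Lambda\sin\phi\ge\Lambda M$ on this set. Lemma 2.1 then gives $(z-\Phi_a)''\ge\mu^2(z-\Phi_a)$ there.
- On $\{z<0\}$ we have $\phi=0$ and $\Lambda\sin\phi\le0$, so $(-z)''\ge\mu^2(-z)$.

Neither set contains $0$. On a proper open subinterval of $\mathbb R$, a bounded positive convex function cannot vanish at all finite endpoints. So both sets are empty. Thus $z=\phi$, and Lemma 3.1 applies.

If $a=a_1$, then $b\|\partial_x\phi\|^2\gtrsim\ell$. For small $a_0$ this gives $J>0$, contradicting the fixed point equation. If $a=a_2$, then $b\|\partial_x\phi\|^2\le2H$ for large $C_1$, so $J\le0$, while the fixed point equation gives $J\ge0$. If $a_1<a<a_2$, the fixed point equation gives $J=0$ directly.

Hence $J=0$, so $\psi$ is $C^1$ at $0$. It is therefore a wall with speed $c=-\sqrt{q-a}$. ∎

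## 4. Coercivity

The linearization of (1.2) is $\mathcal L+b\partial_x$, where
$$
\mathcal Lu=-au''+s(k+\Lambda)(su)+\big(Hs-m(k+\Lambda)m\big)u.
$$
The operator $\mathcal L$ is symmetric, and $Q(u)=\langle\mathcal Lu,u\rangle$ is a bounded form on $H^1$. Differentiating (1.2) gives
$$
\mathcal Lp=-bp',\qquad Q(p)=0. \tag{4.1}
$$

**Proposition 4.1.** If $a_0$ is small enough, then for every wall from Proposition 3.2 there is $\gamma>0$ such that
$$
Q(u)\ge\gamma\|u\|_{H^1}^2\qquad\text{whenever }\langle u,p\rangle=0. \tag{4.2}
$$

*Proof.* **Step 1: functions vanishing at the origin.** We show that if $u\in H^1$ and $u(0)=0$, then
$$
\int(\kappa+\langle x\rangle^{-1})u^2\lesssim\ell\,Q(u),\qquad\|u'\|^2\lesssim\ell^3a^{-3/2}Q(u). \tag{4.3}
$$
By density we may assume $u\in C_c^\infty(\mathbb R\setminus\{0\})$. Put $v=u/s$ and $w=su$. From (1.2) and $s''=m\psi''-sp^2$,
$$
Hs-m(k+\Lambda)m=\frac{as''-bs'+H}{s}+ap^2.
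$$
Integration by parts therefore gives
$$
Q(u)=a\int(s^2v'^2+p^2u^2)+[w]^2+\int\Big(ks^2+\frac Hs\Big)u^2+2b\int uu'\log\sigma.
$$
Define
$$
N=[w]^2+\int_0^\infty w^2+\kappa\int_{-\infty}^0w^2,\qquad Q_0=a\int(s^2v'^2+p^2u^2)+N,\qquad B=\int\frac{m^2u^2}\sigma.
$$
For $x<0$ we have
$$
ks^2+H/s\ge(\kappa-1+\sigma^3)/\sigma\ge(\kappa-\tfrac32m^2)/\sigma.
$$
Also $\log^2\sigma\lesssim m^2/\sigma$. Hence
$$
Q(u)\ge Q_0-\tfrac32B-Cb\|u'\|B^{1/2}. \tag{4.4}
$$

Integrate $w(x)^2\le2(w(x)-w(y))^2+2w(y)^2$ against $(x-y)^{-2}$ over $x<0$, $y>1$. Together with the embedding $H^{1/2}(-1,1)\subset L^4(-1,1)$, this gives
$$
\int(\kappa+\langle x\rangle^{-1})w^2+\|w\|_{L^4(-1,1)}^2\lesssim N. \tag{4.5}
$$

Next apply Hardy's inequality $\int f^2\le4\int x^2f'^2$ to $f=\chi(\cdot/\delta)v$. Using $\sigma\ge S$, (2.1) and (4.5), we get
$$
\int_{|x|\le\delta}v^2\lesssim\ell\delta^2\int s^2v'^2+\ell^2\int_{|x|\le2\delta}w^2\lesssim\Big(\frac{\ell\delta^2}a+\ell^2\sqrt\delta\Big)Q_0\lesssim\ell^3\sqrt a\,Q_0. \tag{4.6}
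$$
Now $u'=sv'+mpv$ and $|p|\lesssim1/a$. For $|x|\ge\delta$ we have $v^2\lesssim\ell u^2\lesssim\ell^2w^2$. Thus (4.5) and (4.6) give both bounds in (4.3) with $Q_0$ in place of $Q(u)$.

Finally, split the integral $B$ at $|x|=\delta$ and $|x|=1$. By (2.1), (2.2), (4.5) and (4.6),
$$
B\lesssim\int_{|x|\le\delta}v^2+\ell^{-1/2}\int_{|x|\le1}\log^2(2/|x|)\,w^2+\ell^{-2}\int(\kappa+\langle x\rangle^{-1})w^2\lesssim\ell^{-1/2}Q_0.
$$
Also $b\|u'\|\lesssim a^{1/4}\ell^{11/2}Q_0^{1/2}$. So (4.4) gives $Q(u)\ge Q_0/2$, which proves (4.3).

**Step 2: localization of $p$.** We show that
$$
\int\langle x\rangle p^2\lesssim\|p\|^2. \tag{4.7}
$$
Let $\rho_n=n\sin(x/n)$. In Fourier variables one sees that the commutator $[\Lambda,\rho_n]$ has norm at most $1$ on $L^2$. By (4.1),
$$
(\mathcal L+b\partial_x)(\rho_np)=-2a\rho_n'p'-a\rho_n''p+b\rho_n'p+s[\Lambda,\rho_n](sp).
$$
The right side is bounded in $L^2$ uniformly in $n$, so $Q(\rho_np)\le C_\psi\|\rho_np\|$. By (4.3), $\rho_np$ is bounded in $H^1$. Hence $xp\in H^1$.

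The same identity holds with $x$ in place of $\rho_n$, and $[\Lambda,x]$ has symbol $-i\operatorname{sgn}\xi$. For $f=sp=-m'$, Plancherel's theorem gives
$$
\langle[\Lambda,x]f,xf\rangle=-\tfrac12\int\operatorname{sgn}\xi\,(|\hat f|^2)'\,d\xi=|\hat f(0)|^2=0.
$$
Therefore $Q(xp)=a\|p\|^2+b\int xp^2$. By (4.3),
$$
\int\langle x\rangle p^2\lesssim\|p\|^2+\ell\,Q(xp)\lesssim\|p\|^2+b\ell\int\langle x\rangle p^2.
$$
Since $b\ell$ is small, (4.7) follows.

**Step 3: conclusion.** Let $\langle u,p\rangle=0$. As $p(0)>0$, we can write $u=u_0+\beta p$ with $u_0(0)=0$. By (4.3) and (4.7),
$$
|\beta|\,\|p\|=|\langle u_0,p\rangle|/\|p\|\lesssim\ell^{1/2}Q(u_0)^{1/2}.
$$
By (4.1) and (4.3),
$$
Q(u)=Q(u_0)+2b\beta\langle p,u_0'\rangle\ge(1-Ca^{1/4}\ell^6)Q(u_0)\ge\tfrac12Q(u_0).
$$
Since $Q(u_0)$ controls both $\|u_0\|_{H^1}^2$ and $\beta^2$, (4.2) follows. ∎

## 5. Nonlinear stability

**Proposition 5.1.** For every $\nu>0$, a wall with $c^2<q$ that satisfies (4.2) is stable.

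*Proof.* Constants in this proof may depend on the wall and the parameters. Let $X=H^1\times L^2$.

**Global existence.** The map
$$
u\mapsto\sin(\psi+u)(k+\Lambda)\cos(\psi+u)+H\cos(\psi+u)
$$
is $C^2$ from $H^1$ to $L^2$, with derivatives bounded on bounded sets. Its values have norm at most $C\|\cos(\psi+u)\|_{H^1}\le C(1+\|u\|_{H^1})$. Duhamel's formula for the wave equation and Gronwall's inequality give a unique global solution for all data in $(\psi,0)+X$.

**Linear decay.** Write $\theta(x+ct,t)=\psi(x)+u(x,t)$ and $v=u_t$. Then
$$
u_t=v,\qquad v_t=2cv'-\nu v-\mathcal Lu+\nu cu'+\mathcal R(u),
$$
where $\|\mathcal R(u)\|\le C\|u\|_{H^1}^2$ for $\|u\|_{H^1}\le1$. The linear part is a bounded perturbation of the free wave equation in a moving frame. So it generates a $C_0$-group $e^{t\mathcal A}$ on $X$.

Consider a solution of the linear equation. By density we may take its data in $H^2\times H^1$. Decompose $u=w+\beta p$ with $\langle w,p\rangle=0$. Since $\mathcal Lp=\nu cp'$,
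$$
\dot\beta=\frac{\langle v,p\rangle}{\|p\|^2},\qquad w_t=v-\dot\beta p,\qquad v_t=2cv'-\nu v-\mathcal Lw+\nu cw'.
$$
The linearized momentum $j=\langle v,p\rangle+2c\langle w,p'\rangle$ therefore satisfies $dj/dt=-\nu j$. We also have
$$
\begin{aligned}
\tfrac d{dt}\|v\|^2&=-2\nu\|v\|^2-2\langle\mathcal Lw,v\rangle+2\nu c\langle w',v\rangle,\\
\tfrac d{dt}Q(w)&=2\langle\mathcal Lw,v\rangle-2\nu c\dot\beta\langle w,p'\rangle,\\
\tfrac d{dt}\big(\langle w,v\rangle+\tfrac\nu2\|w\|^2\big)&=\|v\|^2-Q(w)-2c\langle w',v\rangle-\dot\beta\langle v,p\rangle.
\end{aligned}
$$
Define
$$
\mathcal G=\tfrac12\|v\|^2+\tfrac12\|v+\nu w\|^2+Q(w)+j^2/\|p\|^2.
$$
Add the first two identities and $\nu$ times the third. Using $|\dot\beta|\le\|v\|/\|p\|$, we obtain
$$
\dot{\mathcal G}=-\nu\Big(\|v\|^2+Q(w)+\dot\beta j+\frac{2j^2}{\|p\|^2}\Big)\le-\frac\nu2\big(\|v\|^2+Q(w)\big).
$$
By (4.2), both $\mathcal G$ and $\|v\|^2+Q(w)$ are equivalent to $\|(w,v)\|_X^2$. Thus $(w,v)$ and $\dot\beta$ decay exponentially. So there are $\omega_1>0$ and a bounded linear functional $\beta_\infty$ on $X$ such that
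$$
\|e^{t\mathcal A}Y-\beta_\infty(Y)(p,0)\|_X\le Ce^{-\omega_1t}\|Y\|_X.
$$

**Nonlinear iteration.** Fix $T$ with $Ce^{-\omega_1T}\le1/4$. For small data $Y$, Duhamel's formula shows that the nonlinear solution equals $e^{t\mathcal A}Y+O(\|Y\|_X^2)$ on $[0,T]$. Moreover, $\psi(\cdot+\xi)=\psi+\xi p+O(\xi^2)$ in $H^1$.

At time $T$, the distance in $X$ from $(\psi+u,v)$ to $(\psi(\cdot+\beta_\infty(Y)),0)$ is therefore at most
$$
\tfrac14\|Y\|_X+C\|Y\|_X^2\le\tfrac12\|Y\|_X.
$$
By translation invariance this step can be repeated with the same constants. The $n$-th shift and the error on $[nT,(n+1)T]$ are both $O(2^{-n}\|Y\|_X)$. Summing the shifts proves stability. ∎

**Remark.** This proof does not use $|\psi|\le\pi/2$. Condition (4.2) holds at the static wall [3, §3.1], and it is open under small changes of $(\psi,c,H)$, with changes of $\psi$ measured in $H^1$. So Proposition 5.1 also covers the small-field waves of [1, 3], without a global existence hypothesis.

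**Proof of Theorem 1.1(a).** Take $k=1/a_0$ and $H_0=a_0/2$. Substitute $\theta(x,t)=\tilde\theta(x/k,t/\sqrt k)$ in (1.1). This gives the equation with operator $k+\Lambda$ and parameters
$$
\tilde q=a_0q,\qquad \tilde\nu=\nu\sqrt k,\qquad \tilde H=kH\le\tfrac12.
$$
Proposition 3.2 applies with $a_2=\tilde q$. The resulting wall is stable by Propositions 4.1 and 5.1. Scaling back proves (a). ∎

**Proof of Theorem 1.1(b).** By (a) we may assume $H\ge H_0$. Take $k=1$, $a_2=\min\{q,\varepsilon^{1/3}\}$ and $c_0=1/(9K_1)$. If $a_2=q$, then $\nu\sqrt{q-a_2}=0$. Otherwise $\nu=\varepsilon=a_2^3$, so $C_1\nu\sqrt{q-a_2}\le H_0a_2^2$ for small $\varepsilon_0$. In both cases Propositions 3.2, 4.1 and 5.1 apply, and $q-c^2\le a_2$. ∎

## 6. Nonexistence

Let $k=1$, and let $\psi$ be any wall, translated so that its smallest zero is $0$. Put
$$
\phi=\arcsin m\le\tfrac\pi2m,\qquad f=F(m),\qquad F(t)=\int_0^t\sqrt{1-r^2}\,dr.
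$$
Then $m/2\le f\le m$.

On $x<0$ we have $\phi=\psi+\pi/2$, and (1.2) becomes
$$
-a\phi''+b\phi'+\sigma\Lambda m=(H-\sigma)m.
$$
By concavity of $F$, we have $f(x)-f(y)\ge\sigma(x)(m(x)-m(y))$, so $\Lambda f\ge\sigma\Lambda m$. Since $1-\sigma\ge m^2/2$, we obtain
$$
-a\phi''+b\phi'+\Lambda f+\kappa m\ge\tfrac12m^3\qquad(x<0). \tag{6.1}
$$

### Proof of Theorem 1.1(d)

Here $\kappa<0$, and constants may depend on the wall. Let $\zeta(x)=\chi(x/n+3)$, which is supported in $[-5n,-n]$. Convexity of the cube on $[0,\infty)$ gives
$$
\Lambda(\zeta^3)\le3\zeta^2\Lambda\zeta\le C\zeta^2/n.
$$
On $[0,1]$, the integral formula gives $\Lambda(\zeta^3)\le-1/(Cn)$. Test (6.1) with $\zeta^3$ and use Young's inequality:
$$
|\kappa|\int m\zeta^3+\frac1{Cn}\int_0^1m\le C\int m\Big(\frac{\zeta^2}n+\frac\zeta{n^2}\Big)\le|\kappa|\int m\zeta^3+\frac C{n^2}.
$$
Since $m(0)=1$, this fails for large $n$. ∎

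### Proof of Theorem 1.1(c)

By (d) we may assume $0\le H\le1$. Let the wall be subsonic, and put $\lambda=\log(1/\varepsilon)$. Then $0\le a\le1$. By (1.3) and $\nu\le1$, also $0\le b\le\nu\sqrt q\le\sqrt\varepsilon$. We prove that $\kappa\ge e^{-C\lambda^2}$.

**Step 1: a lower bound on the mass of the wall.** Let $I=\int m\langle x\rangle^{-2}$. We claim that $I\gtrsim1/\lambda$.

Test (1.2) with $\chi^2\tan(\psi/2)$. Using $s\tan(\psi/2)=1-m$ and $p\tan(\psi/2)=-(\log(1+m))'$, we get
$$
\begin{aligned}
a\int\frac{\chi^2p^2}{1+m}+\int\chi^2m(1+\Lambda)m
={}&\int m\,(1+\Lambda)(\chi^2)+H\int\chi^2m\tan\frac\psi2\\
&-\int\big(a(\chi^2)''+b(\chi^2)'\big)\log(1+m).
\end{aligned}
$$
The right side is $O(I)$. Moreover, $\int(\chi(x)-\chi(y))^2(x-y)^{-2}dy\lesssim\langle x\rangle^{-2}$. So (1.4) gives
$$
a\|\chi p\|^2+[\chi m]^2+\|\chi m\|^2\lesssim I.
$$
If $c^2\le q/2$, then $a\ge\varepsilon/2$. Otherwise $b\ge\varepsilon^{3/2}/2$, and (1.3) gives $\|p\|^2\le4\varepsilon^{-3/2}$. In both cases $\varepsilon^2\|(\chi m)'\|^2\lesssim I+\sqrt\varepsilon$. Fourier inversion and the Cauchy–Schwarz inequality now yield
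$$
1=(\chi m)(0)^2\lesssim(I+\sqrt\varepsilon)\int\frac{d\xi}{1+|\xi|+\varepsilon^2\xi^2}\lesssim\lambda(I+\sqrt\varepsilon).
$$
The claim follows for small $\varepsilon$.

**Step 2: choice of a scale.** Let $K\ge1$ be a large absolute constant, fixed in Step 3. Until then, dependence on $K$ is displayed. Choose $R_0\ge K$ that maximizes $R^{-5/4}\int_{-R}^Rm$ over $R\ge K$, and call the maximum $\mu_0$. Put
$$
A=R_0^{-1/2}\int_{-R_0}^{R_0}m=R_0^{3/4}\mu_0.
$$
Dyadic summation gives $I\le C_K\mu_0$ and $\int m\,(R_0+|x|)^{-3/2}\lesssim\mu_0R_0^{-1/4}$. Also $\mu_0\le2R_0^{-1/4}$. Therefore
$$
A\ge\frac1{C_K\lambda},\qquad R_0\le C_K\lambda^4,\qquad\int\frac m{(R_0+|x|)^{3/2}}\lesssim\frac AK. \tag{6.2}
$$

**Step 3: the test function.** Fix $\rho\in C_c^\infty(2,3)$ with $\rho\ge0$ and $\int\rho=1$. For a function $g$, write $\tilde g(t)=\int\rho(y)g(-t-R_0y)\,dy$. By (6.1) and Jensen's inequality,
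$$
-a\tilde\phi''-b\tilde\phi'+\Lambda\tilde f+\kappa\tilde m\ge\tfrac12\tilde m^3\qquad(t>0). \tag{6.3}
$$
Let $R_1=\min\{1/\kappa,e^{\lambda^3}\}$, with $1/0=\infty$. For $16R_0\le R\le R_1$ define
$$
T_R(t)=t_+^{1/2}(1-t/R)_+^2,\qquad Y(R)=\int\tilde m^3T_R,\qquad Z(R)=R^{-1/2}\int_0^R\tilde m.
$$
We test (6.3) with $T_R$ and estimate the four terms on the left.

*The nonlocal term.* Since $T_R\in W^{1,3/2}$, the distribution $\Lambda T_R$ is an $L^{3/2}$ function. We have $\Lambda(t_+^{1/2})=0$ for $t>0$. The difference $T_1-t_+^{1/2}$ is locally $C^{1,1/2}$ and grows like $t_+^{1/2}$. By scaling, $\Lambda T_R\le CR^{-1/2}$ on $(0,R)$.

The integral formula gives $\Lambda T_R\le0$ outside $[0,R]$, and $\Lambda T_R\le-R_0^{-1/2}/C$ on $(-4R_0,0)$. Since $\int_{-4R_0}^0\tilde m\ge\int_{-R_0}^{R_0}m$, we get
$$
\int T_R\Lambda\tilde f=\int\tilde f\Lambda T_R\le CZ-A/C.
$$

*The second-order term.* The function $x\mapsto\int\rho(y)T_R(-x-R_0y)\,dy$ vanishes for $x>0$, and its second derivative is $O((R_0+|x|)^{-3/2})$. To see this, move the derivatives onto $\rho$ when $|x|\le6R_0$, and use $|T_R''(t)|\lesssim t^{-3/2}$ otherwise. By (6.2),
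$$
\Big|a\int\tilde\phi''T_R\Big|\lesssim A/K.
$$

*The drift term.* We have $T_R'\le T_R/(2t)$ for $t>0$. On $t\ge1$, Young's inequality gives $Cb\tilde m/t\le\frac14\tilde m^3+C'(b/t)^{3/2}$. Hence
$$
-b\int\tilde\phi'T_R=b\int\tilde\phi\,T_R'\le\tfrac14Y+Cb(1+\log R)\le\tfrac14Y+C\sqrt\varepsilon\,\lambda^3.
$$

*The zeroth-order term.* Since $\kappa R\le1$, we have $\kappa\int\tilde mT_R\le Z$.

Now fix $K$ large and then $\varepsilon_0$ small. By (6.2), half of the negative term $-A/C$ absorbs both $CA/K$ and $C\sqrt\varepsilon\lambda^3$. Thus
$$
Y(R)+A\lesssim Z(R)\qquad(16R_0\le R\le R_1). \tag{6.4}
$$

**Step 4: a differential inequality.** Put $h(t)=t^{3/2}(1-t/R)$. Then $RY'(R)=\frac2R\int_0^R\tilde m^3h$ and $\int_0^Rh^{-1/2}=CR^{1/4}$. Hölder's inequality gives $Z^3\lesssim RY'$. By (6.4),
$$
(Y+A)^3\lesssim RY'.
$$
If $R_1>16R_0$, integration gives $\log(R_1/(16R_0))\lesssim A^{-2}\lesssim\lambda^2$. Since $R_0\lesssim\lambda^4$, in all cases $\log R_1\le C\lambda^2$.

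For small $\varepsilon$ we have $C\lambda^2<\lambda^3$. So $R_1=1/\kappa$, and $\kappa\ge e^{-C\lambda^2}$. Taking $C_0=2C$ proves (c). ∎

## References

1. A. Capella, C. Melcher, F. Otto, *Wave-type dynamics in ferromagnetic thin films and the motion of Néel walls*, Nonlinearity 20 (2007), 2519–2537.
2. A. Capella, C. Melcher, L. Morales, R. G. Plaza, *Nonlinear stability of static Néel walls in ferromagnetic thin films*, Arch. Ration. Mech. Anal. (2024); arXiv:2309.04432.
3. A. Capella, C. Melcher, L. Morales, R. G. Plaza, *Stability of moving Néel walls in ferromagnetic thin films*, J. Nonlinear Sci. 35 (2025), article 83; arXiv:2409.04023. Numbering refers to the arXiv version.
4. A. Capella, V. Linse, C. Melcher, L. Morales, R. G. Plaza, *Time-periodic oscillating Néel walls in ferromagnetic thin films*, arXiv:2602.11420.
5. C. Melcher, *The logarithmic tail of Néel walls*, Arch. Ration. Mech. Anal. 168 (2003), 83–113.
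6. H. Berestycki, B. Nicolaenko, B. Scheurer, *Traveling wave solutions to combustion models and their singular limits*, SIAM J. Math. Anal. 16 (1985), 1207–1242.
7. A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004), 511–528.
8. M. Ikeda, M. Sobajima, *Upper bound for lifespan of solutions to certain semilinear parabolic, dispersive and hyperbolic equations via a unified test function method*, arXiv:1710.06780.
9. X. Cabré, J.-M. Roquejoffre, *The influence of fractional diffusion in Fisher–KPP equations*, Comm. Math. Phys. 320 (2013), 679–722.
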